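\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Classification of bounded action solutions of NLS equations on compact graphs at large frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions of the focusing nonlinear Schr\"odinger equation on a compact metric graph, at large frequency and with renormalized action below an arbitrary fixed bound. If the edge lengths avoid finitely many hyperplanes, these solutions are nondegenerate and correspond one to one to the admissible solutions of explicit polynomial systems, which do not involve the power of the nonlinearity. The only exceptions are explicit continua on graphs where every edge lies on exactly one cycle. The hypothesis on the lengths cannot be removed. As applications, for rationally independent lengths we count the solutions peaked at any set of vertices, decide when a vertex of even degree carries a peak, and identify the least action solution.
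\end{abstract}

\section{Introduction}

A metric graph is a family of intervals, the \emph{edges}, joined at \emph{vertices}. Such graphs model thin branched media, and on them the standing waves of the nonlinear Schr\"odinger (NLS) equation solve
\begin{equation}\label{nls}
-u''+\lambda u=u^p,\qquad p>1,
\end{equation}
with continuity and Kirchhoff conditions at the vertices. We refer to \cite{BK} for the linear theory and to \cite{KNP} for a survey of the nonlinear one.

As $\lambda\to\infty$, positive solutions with bounded renormalized action split into finitely many peaks. Dovetta, Ghimenti, Micheletti and Pistoia \cite{DGMP} treated the lowest level, which is the action of half a soliton. They proved that solutions at this level concentrate at a vertex of degree 1, and they constructed solutions peaked at any set of such vertices. They also asked which terminal edge the least action solution selects, and what happens without terminal edges.

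Several further families are known. Solutions with one peak on a given edge appear in \cite{AST,BMP,Sh}, and cubic states with several peaks in \cite{KP}. The position of the peak of minimizers is studied in \cite{KS} and, for $p=3$ at fixed mass, in \cite{BMP}. For $p\ge2$, Chen, Dovetta, Pistoia and Serra \cite{CDPS} constructed solutions peaked at vertices of any odd degree and left even degrees as an open problem; see also \cite{Sh} for concentration at inner vertices. Blow--up analyses are carried out in \cite{CJS,CDGJT}. Lists or counts of positive solutions concern particular graphs, such as the $\mathcal T$--graph \cite{ACT} and symmetric stars \cite{DM}.

Here we determine \emph{all} positive solutions below \emph{any} action level, on any compact graph and for any $p>1$, provided the lengths avoid finitely many hyperplanes (Theorem \ref{thm:main}). In particular, apart from explicit continua on cacti, their number is finite and independent of $p$ and of the large frequency. Solving the reduced system gives a closed formula for the number of solutions peaked at prescribed vertices (Theorem \ref{thm:vertex}). For rationally independent lengths this settles the even degree problem of \cite{CDPS}, and the answer is not always affirmative. We also determine the first two levels and the least action solution (Theorem \ref{thm:low}). At the level considered in \cite{DGMP}, uniqueness holds for all lengths (Proposition \ref{prop:first}).

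We use no Ljapunov--Schmidt reduction. In suitable variables the vertex conditions are exactly polynomial, and the lengths of the edges are logarithms of monomials up to a $C^1$--small error. The main point is that the resulting variety has the expected dimension and is generically smooth, except on cacti. Time maps and matching with a linear problem were used on graphs in \cite{BMP,KP,ACT}, and we borrow both ideas. The asymptotic analysis of the branches is the classical Newton polygon argument in several variables, cf.\ \cite{McD}.

Two limitations should be stated. First, resonant lengths are not classified; Proposition \ref{prop:sharp} shows that nondegeneracy and finiteness can both fail for them. Thus the existence results of \cite{CDPS}, which allow all lengths and noncompact graphs, are not contained in ours. Second, for a general arrangement of peaks the count is that of an explicit algebraic system, and we give closed formulas only in Theorems \ref{thm:vertex} and \ref{thm:low}.

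Section \ref{sec:set} contains the statements. Section \ref{sec:prof} describes the profile of bounded action solutions, and Section \ref{sec:con} constructs and counts them.

\section{Setting and main results}\label{sec:set}

Let $\G=(V,E)$ be a connected compact metric graph with lengths $\ell=(\ell_e)_{e\in E}$. Loops and multiple edges are allowed, and no vertex has degree 2. Each edge has two \emph{ends} $h,\bar h$. We write $h\prec v$ if the end $h$ is at the vertex $v$, and $u_h'(v)$ for the outgoing derivative. A \emph{solution} is a positive continuous function solving \eqref{nls} on each edge, with $\sum_{h\prec v}u'_h(v)=0$ for all $v$. It is \emph{nondegenerate} if the linearized problem has only the zero solution. As in \cite{DGMP}, set
\[
J_\lambda(u)=\lambda^{\frac12-\frac{p+1}{p-1}}\int_\G\Big(\frac{u'^2}2+\frac{\lambda u^2}2-\frac{u^{p+1}}{p+1}\Big),\qquad
m_\infty=\Big(\frac12-\frac1{p+1}\Big)\int_0^\infty U^{p+1},
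\]
where $U(x)=(\frac{p+1}2)^{\frac1{p-1}}\cosh(\frac{p-1}2x)^{-\frac2{p-1}}$ is the soliton.

A \emph{pattern} is a pair $\pi=(T,n)$ with $T\subset V$ and $n\in\{0,1,2,\dots\}^E$. Its \emph{weight} is
\[
|\pi|=\sum_{v\in T}\deg v+2\sum_{e\in E}n_e .
\]
The pattern of a solution is read from the set $\{u>\lambda^{1/(p-1)}\}$: $T$ consists of the vertices in this set, and $n_e$ is the number of its components contained in the interior of $e$. Ends at vertices outside $T$ are called \emph{low}. We let $k_e$ be $n_e$ plus the number of ends of $e$ that are not low.

We call $\G$ a \emph{cactus} if every edge lies on exactly one cycle, loops being cycles. A graph with a vertex of odd degree is never a cactus. A solution is \emph{rotating} if $\G$ is a cactus and $u$ is $C^1$ along each cycle. Rotating solutions are explicit: they consist of one periodic solution of \eqref{nls} on each cycle, with matching values at the vertices.

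The \emph{reduced system} of a pattern has unknowns $\omega=(y,f,q,z)$: a number $y_h$ for each end, $f_v$ for each vertex, $q_e$ for each edge and $z_v$ for each $v\notin T$. The vertex equations are
\begin{equation}\label{V}
\sum_{h\prec v}y_h=0,\qquad f_v-y_h^2=q_e\quad(h\text{ an end of }e\text{ at }v).
\end{equation}
For a low end $h\prec v$ put $a_h=z_v-y_h$ and $b_h=z_v+y_h$. Given parameters $t=(t_e)$, the other equations are
\begin{equation}\label{E}
\begin{aligned}
&z_v^2=f_v&&\text{if }v\notin T,\\
&q_e^{k_e-1}\prod_{h\text{ low end of }e}b_h=t_e&&\text{if }k_e\ge1,\\
&b_h=t_ea_{\bar h},\quad b_{\bar h}=t_ea_h&&\text{if }k_e=0\text{ and $e$ has ends }h,\bar h.
\end{aligned}
\end{equation}
Note that $a_hb_h=q_e$ at every low end. We call $\omega$ rotating if $\G$ is a cactus and $y_h+y_{h'}=0$ whenever $h,h'$ are the two ends of a cycle at one of its vertices. A real, non--rotating solution $\omega$ is \emph{admissible} if all $|f_v|,|q_e|<1$ and
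\begin{equation}\label{sign}
z_v>0,\qquad b_h>0\text{ at the low ends of }e\text{ if }k_e\ge1,\qquad q_e>0\text{ if }k_e\ge2 .
\end{equation}
The power $p$ appears nowhere in this system.

\begin{thm}\label{thm:main}
Fix the combinatorial graph and an integer $K\ge1$. There is a finite set $\mathcal A\subset\mathbb Z^E\setminus\{0\}$ such that the following holds whenever $\alpha\cdot\ell\ne0$ for all $\alpha\in\mathcal A$.

If $|\pi|\le K$, the number of admissible solutions of \eqref{V}--\eqref{E} with $t_e=e^{-\sqrt\lambda\ell_e}$ is a finite constant $N(\pi)$ for large $\lambda$. For every $p>1$ there is $\lambda_0$ such that, for $\lambda>\lambda_0$:
\begin{enumerate}
\item Every non--rotating solution with $J_\lambda\le(K+\frac12)m_\infty$ has a pattern of weight at most $K$, and exactly $N(\pi)$ of them have pattern $\pi$.
\item These solutions are nondegenerate and form smooth curves $\lambda\mapsto u_\lambda$.
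\item Along a curve with pattern $\pi=(T,n)$ we have $J_\lambda(u_\lambda)\to|\pi|m_\infty$ and
\begin{equation}\label{profile}
\big\|\lambda^{-\frac1{p-1}}u_\lambda-U\big(\sqrt\lambda\dist(\cdot,P_\lambda)\big)\big\|_{L^\infty(\G)}\to0,
\end{equation}
where $P_\lambda$ consists of $T$ and of $n_e$ maximum points inside each edge $e$. The points of $P_\lambda$ converge at rate $O(\lambda^{-1/2})$ to distinct points. These do not depend on $p$, and their coordinates are rational combinations of the lengths.
\end{enumerate}
\end{thm}

Rationally independent lengths satisfy the hypothesis for every $K$. By \eqref{profile}, the shifted solitons that exist on infinite stars of even degree are then never limits of non--rotating solutions with bounded action.

We next count the solutions peaked exactly at a set $T\neq\emptyset$ of vertices. For an edge $e$ from $v\in T$ to $w$, put $\delta(v,e)=\ell_e+\dist(w,T)$. Call $e$ \emph{reflecting} if $\deg w\ge3$ and $\dist(w,T)=\ell_e$.

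\begin{thm}\label{thm:vertex}
Suppose that $\G$ is not a cactus and has rationally independent lengths. For each $v\in T$, a unique edge $e_v$ at $v$ minimizes $\delta(v,\cdot)$, and
\[
N(T,0)=\prod_{v\in T}\nu(v),
\]
where $\nu(v)=1$ if $\deg v=1$, while for $d=\deg v\ge3$ it is given by
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c}
&d\text{ odd}&d\text{ even}\\\hline
e_v\text{ is a loop}&\binom{d-1}{(d-1)/2}&\binom{d-2}{d/2-1}\\
e_v\text{ is reflecting}&2^{d-1}-\binom{d-1}{(d-1)/2}&2^{d-1}-\binom d{d/2}\\
\text{otherwise}&\binom{d-1}{(d-1)/2}&0
\end{array}
\]
\end{thm}

If $T=\{v\}$, then $e_v$ is the shortest edge at $v$, loops being counted with half their length. Hence \emph{a one--peaked solution at a vertex of even degree exists if and only if this edge is not terminal.}

If $e$ is a loop at a vertex of degree 4, let $\hat\ell_e$ be $\ell_e$ plus twice the length of the shortest other edge at that vertex. For all other edges let $\hat\ell_e=\ell_e$.

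\begin{thm}\label{thm:low}
Suppose that $\G$ is neither a cactus nor an interval, and has rationally independent lengths. For large $\lambda$, the solutions with $J_\lambda\le\frac52m_\infty$ are the following: one peaked at each terminal vertex, one peaked at each pair of terminal vertices, and one peaked inside each non--terminal edge. The solution of least action is unique, and its peak lies
\begin{enumerate}
\item at the tip of the longest terminal edge, if there are terminal edges;
\item otherwise, in the shortest loop at a vertex of degree 3, if there are such loops;
\item otherwise, in the edge that maximizes $\hat\ell_e$.
\end{enumerate}
\end{thm}

\begin{rem}
The selection rule in case 1 is known \cite{KS,BMP}, and that in case 2 appears in \cite{BMP} for cubic states at fixed mass. In case 3, a loop $e$ at a vertex of degree 4 loses to every edge longer than $\hat\ell_e$. This differs from the ordering at fixed mass stated in Theorem 1.2 of the arXiv version of \cite{BMP}, where such loops precede all internal edges.
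\end{rem}

The lowest level needs no hypothesis, whereas Theorem \ref{thm:main} needs both of its restrictions.

\begin{prop}\label{prop:first}
For arbitrary lengths and large $\lambda$, the solutions with $J_\lambda\le\frac32m_\infty$ are nondegenerate, and there is exactly one for each terminal vertex.
\end{prop}

\begin{prop}\label{prop:sharp}
For all large $\lambda$ there exist, with $J_\lambda$ bounded:
\begin{enumerate}
\item a continuum of rotating solutions on every cactus, whatever its lengths;
\item a continuum of solutions on two vertices joined by four equal edges;
\item a degenerate solution on a loop of length $2$ with a terminal edge of length $1$.
\end{enumerate}
\end{prop}

\subsection{Notations}
We put $L=\sqrt\lambda$ and replace $u$ by $\lambda^{-1/(p-1)}u(\cdot/L)$. Then the lengths are $L\ell_e$ and
\[
u''=\tfrac12F'(u),\qquad F(u)=u^2-\tfrac2{p+1}u^{p+1},\qquad J_\lambda(u)=\Big(\frac12-\frac1{p+1}\Big)\int u^{p+1}.
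\]
Let $\kappa=\lim_{x\to\infty}e^xU(x)$. The \emph{data} of a solution are
\begin{equation}\label{data}
y_h=\frac{u_h'(v)}{2\kappa},\qquad f_v=\frac{F(u(v))}{4\kappa^2},\qquad q_e=\frac{F(u)-u'^2}{4\kappa^2}\Big|_e,\qquad z_v=\sqrt{f_v}\quad(v\notin T).
\end{equation}
They satisfy \eqref{V} exactly. We write $A\asymp B$ if $A/B$ lies between two positive constants.

\section{Profile of bounded action solutions}\label{sec:prof}

We begin with a single orbit of $u''=\frac12F'(u)$. In the region $0<u\le\frac12$ use the variables $z=\sqrt{F(u)}/2\kappa\in(0,z_0]$ and $y=u'/2\kappa$, and a new time $s$ defined by
\[
dx=(1+\rho(z))\,ds,\qquad 1+\rho=2\sqrt F/F' .
\]
Then $|\rho|+|z\rho'|\le Cz^\gamma$ with $\gamma=\min\{1,p-1\}$, and the equation becomes linear: $z_s=y$, $y_s=z$. Thus
\begin{equation}\label{flow}
z-y=ae^{-s},\qquad z+y=be^s,\qquad q=ab .
\end{equation}
On an arc $0\le s\le S$ in this region, the maximum principle gives
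\begin{equation}\label{int}
z(s)\le z(0)e^{-s}+z(S)e^{s-S},\qquad\int_0^Sz^\beta ds\le C_\beta\,(z(0)+z(S))^\beta\quad(\beta>0).
\end{equation}
Moreover $y/z$ is monotone, since $(y/z)_s=q/z^2$. So if $|y|\le Mz$ at both endpoints, with $M\ge2$, then on the whole arc
\begin{equation}\label{comp}
|a|e^{-s}+|b|e^s=2\max\{z,|y|\}\le2Mz .
\end{equation}

\begin{lem}\label{lem:time}
Fix $M\ge2$, and consider an orbit with $z(0)>0$ small and $|y(0)|\le Mz(0)$.
\begin{enumerate}
\item If $b>0$, the orbit stays positive up to its next maximum, which is at distance $\Theta(a,b)=-\log b+R_1(a,b)$.
\item If $z(S)>0$ is small and $|y(S)|\le Mz(S)$, the arc $0\le s\le S$ is positive and has length $S+R_0(a,b,S)$.
\end{enumerate}
The smooth functions $R_1,R_0$, and their derivatives $a\partial_a$, $b\partial_b$, $\partial_S$, tend to $0$ uniformly as $z(0)\to0$ (and $z(S)\to0$ in case 2).
\end{lem}

\begin{proof}
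Let $D$ be $a\partial_a$ or $b\partial_b$. In case 2, $z$ is positive because $z_{ss}=z$ with positive boundary values, and $R_0=\int_0^S\rho(z)\,ds$. Since $|Dz|\le Cz$ by \eqref{comp}, the claim follows from \eqref{int}.

In case 1 put $\varepsilon=z(0)$, so that $q=O(\varepsilon^2)$. By \eqref{flow}, $z$ stays positive and reaches $z_0$ at
\[
S=\log B(q)-\log b,\qquad B(q)=z_0+\sqrt{z_0^2-q}.
\]
From there, the distance to the maximum is a smooth function $\theta(q)$ near $q=0$, because $U''(0)\ne0$. Hence
\[
R_1=\log B(q)+\theta(q)+I,\qquad I=\int_0^S\rho(\zeta)\,ds,\qquad \zeta(s)=z(S-s)=\tfrac12\big(Be^{-s}+qe^s/B\big).
\]
By \eqref{int}, $I\to\int_0^\infty\rho(z_0e^{-s})\,ds$ as $\varepsilon\to0$, so $R_1$ tends to a constant. This constant is $0$, as one sees on the orbit $U$, where $a=0$ and $b\sim e^{-\Theta}$.

Next, $Dq=q$, $|DS|\le C$ and $|D\zeta|\le C|q|e^s$. We have $|q|e^s\le C\zeta$ by \eqref{comp}, and $|q|e^s\le|q|e^S=B|a|\le C\varepsilon$. Therefore $|D\zeta|\le C\zeta^{1-\gamma/2}\varepsilon^{\gamma/2}$ and
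\[
|DI|\le C\varepsilon^\gamma+C\varepsilon^{\gamma/2}\int_0^S\zeta^{\gamma/2}ds\le C\varepsilon^{\gamma/2}.\qedhere
\]
\end{proof}

In particular, for small $q>0$ the positive orbit has period
\begin{equation}\label{period}
\tau(q)=2\Theta(\sqrt q,\sqrt q)=-\log q+o(1),\qquad q\tau'(q)=-1+o(1).
\end{equation}
The bound on $y/z$ comes from Kirchhoff's condition.

\begin{lem}\label{lem:harnack}
Let $\omega$ be a real solution of \eqref{V}--\eqref{sign}, with $0<t_e\le\frac12$ whenever $k_e=0$. Then $|y_h|\le2\deg(v)\,z_v$ at every low end $h\prec v$.
\end{lem}

\begin{proof}
If $h$ belongs to an edge with $k_e\ge1$, then $b_h>0$. If $k_e=0$, then $a_{\bar h}+b_{\bar h}>0$ gives $b_h=t_ea_{\bar h}>-t_eb_{\bar h}=-t_e^2a_h$. In both cases $y_h\ge-2z_v$. Since $\sum_{h\prec v}y_h=0$, the upper bound follows.
\end{proof}

\begin{lem}\label{lem:cpt}
Let the lengths be arbitrary, $L_j\to\infty$, and let $u_j$ be solutions with bounded action. Along a subsequence there is a pattern $\pi=(T,n)$ such that:
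\begin{enumerate}
\item $u_j(v)$ has a positive limit for $v\in T$ and tends to $0$ for $v\notin T$, and the action tends to $|\pi|m_\infty$;
\item the data of $u_j$ are bounded and satisfy \eqref{V}--\eqref{sign} for some $t$ with $-\log t_e=L_j\ell_e+O(1)$;
\item if $u_j(v)\to U(0)$ for all $v\in T$, then $\pi$ is the pattern of $u_j$ for large $j$, and \eqref{profile} holds.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: the peaks.} The integral $\int(u_j'^2+u_j^2)=\int u_j^{p+1}$ is bounded. Integrating the definition of $q_e$ over $e$ gives $q_e\to0$, so $u_j$ is bounded. Extend $u_j|_e$ beyond the edge as a solution of the differential equation. Around any sequence of points of $e$ where $u_j$ stays away from $0$, a subsequence converges locally to a translate of $U$. Hence the local maxima in $e$ drift apart, and their number is bounded because the action is.

Passing to a subsequence, define $T$ by claim 1, and let $n_e$ be the number of maxima in $e$ whose distance from both ends diverges. Each end at a vertex of $T$ has one more maximum within bounded distance, possibly on the extension. This gives $k_e$ maxima, and $u_j$ is uniformly small on $e$ far from them.

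At $v\in T$ the limit along the end $h$ is $U(\cdot-x_h)$, and $|x_h|$ does not depend on $h\prec v$. By Kirchhoff's condition, either all $x_h$ vanish or exactly half of them are positive. In both cases $v$ contributes $\deg(v)\,m_\infty$ to the action. Each of the other maxima contributes $2m_\infty$. By \eqref{int}, the boundedly many arcs where $u_j\le\varepsilon$ contribute $O(\varepsilon^{p+1})$. This proves claims 1 and 3.

\emph{Step 2: the lengths.} If $k_e\ge1$, then $z$ grows to a fixed size starting from a low end, so $b_h>0$ by \eqref{flow}. If $k_e\ge2$, the orbit is positive and periodic, so $q_e>0$. If $k_e=0$, the edge is an arc of \eqref{flow} of duration $S_e\to\infty$, and the last line of \eqref{E} holds with $t_e=e^{-S_e}$. For $k_e\ge1$ we define $t_e$ by \eqref{E}. Lemmas \ref{lem:harnack} and \ref{lem:time} now apply, and the length of $e$ equals
\begin{equation}\label{length}
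\begin{cases}
\vartheta_h+\vartheta_{\bar h}+(k_e-1)\tau(q_e)&\text{if }k_e\ge1,\\
S_e+R_0(a_h,b_h,S_e)&\text{if }k_e=0.
\end{cases}
\end{equation}
Here $\vartheta_h=\Theta(a_h,b_h)$ at a low end, while at any other end $\vartheta_h$ is the bounded signed distance to the nearby maximum. The term with $\tau$ is absent if $k_e=1$. By Lemma \ref{lem:time} and \eqref{period}, the length is $-\log t_e+O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:first}]
For each terminal vertex $v$, \cite{DGMP} provides for large $\lambda$ a solution peaked at $v$ whose action tends to $m_\infty$. Conversely, every solution has $\max u\ge1$. So by Lemma \ref{lem:cpt}, any sequence with action at most $\frac32m_\infty$ has a subsequence with $u_j-U(\dist(\cdot,v))\to0$ uniformly, for some terminal $v$.

Suppose that $\psi_j\not\equiv0$ is the difference of two such solutions with the same $v$, or lies in the kernel of the linearization at $u_j$. Normalize $\|\psi_j\|_\infty=1$. Then $-\psi_j''+\psi_j=c_j\psi_j$, where $c_j-pU^{p-1}(\dist(\cdot,v))\to0$ uniformly. At a point where $|\psi_j|=1$ we have $c_j\ge1$; at a vertex this uses Kirchhoff's condition. Such points therefore stay at bounded distance from $v$. In the limit we get a bounded $\psi\not\equiv0$ with $-\psi''+\psi=pU^{p-1}\psi$ on $\R^+$ and $\psi'(0)=0$. The Wronskian $\psi'U'-\psi U''$ is constant and vanishes at infinity. Hence $\psi(0)=0$ and $\psi\equiv0$, a contradiction.
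\end{proof}

\section{Construction of peaked solutions}\label{sec:con}

\subsection{The reduced system}

Let $X$ be the complex variety defined by \eqref{V} in the unknowns $(y,f,q)$, and let $X_0$ be the closed subset of rotating points. It is empty unless $\G$ is a cactus.

\begin{lem}\label{lem:alg}
Every irreducible component $Y\not\subset X_0$ of $X$ has dimension $|E|$. At its generic point, the Jacobian of \eqref{V} has maximal rank and no $f_v$ or $q_e$ vanishes.
\end{lem}

\begin{proof}
We work in the function field of $Y$. There are $|E|$ more unknowns than equations, so $\dim Y\ge|E|$.

\medskip\noindent\emph{Step 1: pairings.} Call a vertex \emph{paired} if its ends can be split into pairs with opposite values of $y$. Let $V_0$ be the set of paired vertices, and fix a splitting at each of them. The pairs link the edges into a set $\Gamma$ of trails. Each trail $\gamma$ is closed or has both extremities outside $V_0$, and $q$ takes a constant value $q_\gamma$ on it.

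At a vertex $v$, group the ends according to the value of $q$. In the $i$-th group $y_h=\pm\eta_i$, and Kirchhoff's condition reads
\begin{equation}\label{eta}
\sum_i m_i\eta_i=0,\qquad m_i\in\mathbb Z,
\end{equation}
where $m_i$ is the sum of the signs. If all $m_i$ vanish, then $v$ is paired. Square roots of non--proportional polynomials of degree one are linearly independent over $\C$. Hence $v$ is paired if $f_v$ is transcendental over $\C(q)$, and so
\begin{equation}\label{dim}
|E|\le\dim Y\le|\Gamma|+|V_0| .
\end{equation}
If $|\Gamma|+|V_0|=|E|$, then the $q_\gamma$ and the $f_v$ with $v\in V_0$ form a transcendence basis.

\medskip\noindent\emph{Step 2: relations among the rows of the Jacobian.} Such a relation consists of coefficients $\mu_v,c_h$ with
\begin{equation}\label{rel}
\mu_v=2c_hy_h\quad(h\prec v),\qquad\sum_{h\prec v}c_h=0,\qquad c_h+c_{\bar h}=0 .
\end{equation}
Assume that at most one $y_h$ vanishes at each vertex. If $\mu_v=0$, then all $c_h$ at $v$ vanish. Hence $\mu_w=0$ at the neighbours $w$, and by connectedness the relation is trivial. So in a nontrivial relation all $\mu_v,c_h,y_h$ are nonzero, and
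\begin{equation}\label{recip}
\sum_{h\prec v}1/y_h=0\qquad\text{for every }v .
\end{equation}

\medskip\noindent\emph{Step 3: the case $V_0\ne V$.} Take a spanning tree rooted at $r\notin V_0$. For $v\in V_0$ let $e(v)$ be the tree edge from $v$ towards $r$. If $e(v)$ is paired at $v$ with an edge $e(w)$, then $w$ is a child of $v$. Following a trail in this way, the depth increases, so every trail contains an edge that is not of the form $e(v)$. Thus $|\Gamma|\le|E|-|V_0|$, and equality holds in \eqref{dim}. In particular $q_e\ne0$ for all $e$, and $f_v,y_h\ne0$ at paired vertices.

Let $v\notin V_0$. Each group in \eqref{eta} now consists of one or both extremities of a single trail. If $f_v=0$, the $\eta_\gamma=\sqrt{-q_\gamma}$ are linearly independent, and $v$ would be paired. If two of the $y_h$ vanish, they are the extremities of one trail $\gamma_0$. The other $\eta_\gamma=\sqrt{q_{\gamma_0}-q_\gamma}$ are then linearly independent, and again $v$ would be paired. So $f_v\ne0$, and Step 2 applies.

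Suppose that there is a nontrivial relation, and choose $\gamma$ with $m_\gamma\ne0$ at $r$. Apply the derivation $\partial=\partial/\partial q_\gamma$ of the function field to Kirchhoff's condition at $r$. By \eqref{V} and \eqref{recip},
\[
0=\partial f_r\sum_{h\prec r}\frac1{2y_h}-\frac{m_\gamma}{2\eta_\gamma}=-\frac{m_\gamma}{2\eta_\gamma},
\]
a contradiction.

\medskip\noindent\emph{Step 4: the case $V_0=V$.} All trails are closed. Let $\mathcal B$ be the bipartite multigraph on $V\cup\Gamma$ with one link for each passage of a trail through a vertex. It is connected and has $|E|$ links, so $|\Gamma|+|V|\le|E|+1$.

If equality holds, the trails form a basis of the mod 2 cycle space of $\G$, with disjoint supports. Then every cycle is a trail and every trail is a cycle. So $\G$ is a cactus and $Y\subset X_0$, which is excluded.

Hence $|\Gamma|+|V|=|E|$. The $q_\gamma,f_v$ are algebraically independent, no $y_h$ vanishes, and $\mathcal B$ contains a cycle $v_1\gamma_1\dots v_m\gamma_m$. Suppose that \eqref{rel} has a nontrivial solution, and orient the trails. Paired ends have opposite $c_h$, so $c_h$ takes a constant value $c_\gamma\ne0$ on the outgoing ends of $\gamma$. Thus $\mu_v^2=4c_\gamma^2(f_v-q_\gamma)$ on each link. If $m\ge2$, multiplying around the cycle gives
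\[
\prod_i(f_{v_i}-q_{\gamma_i})=\prod_i(f_{v_{i+1}}-q_{\gamma_i}),\qquad v_{m+1}=v_1,
\]
which contradicts independence. If $m=1$, the trail $\gamma_1$ leaves $v_1$ through two ends with the same value $y_h=\mu_{v_1}/2c_{\gamma_1}$. Exchanging their partners gives a splitting with one more trail. This is the excluded case of equality.
\end{proof}

Now fix a pattern, and adjoin the unknowns $z_v$ with $z_v^2=f_v$. Let $W$ be the open subset of the resulting variety where $\omega$ is not rotating and $(a_h,a_{\bar h})\ne(0,0)$ on each edge with $k_e=0$. Since $a_hb_h=a_{\bar h}b_{\bar h}$, equations \eqref{E} define a regular map $t=\Phi(\omega)$ on $W$. Every non--rotating solution of \eqref{V}--\eqref{sign} lies in $W$, because $a_h=a_{\bar h}=0$ would force $z_v=0$. Let $\mathcal F$ be the finite family of functions $y_h,f_v,q_e,z_v,a_h,b_h$. For $\eta,L_0>0$ define the convex set
\[
\Omega=\{\xi\in\C^E:\ |\operatorname{Re}\xi-L\ell|<\eta L\ \text{ for some }L>L_0\}.
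\]
Let $\Omega'$ be the set of real $\xi$ with $|\xi-L\ell|\le\eta L/2$ for some $L>L_1$, where $L_1\gg L_0$.

\begin{lem}\label{lem:branch}
There is a finite set $\mathcal A_\pi\subset\mathbb Z^E\setminus\{0\}$, independent of $\ell$, with the following property. Let $\alpha\cdot\ell\ne0$ for all $\alpha\in\mathcal A_\pi$, and take $\eta$ small and $L_0$ large. Then the solutions in $W$ of $\Phi(\omega)=(e^{-\xi_e})_e$, $\xi\in\Omega$, form finitely many disjoint holomorphic branches $\omega(\xi)$. On each branch the Jacobian of \eqref{V} has maximal rank and no $f_v,q_e$ vanishes. Moreover, each $g\in\mathcal F$ either vanishes identically or satisfies
\begin{equation}\label{mono}
|g|\asymp e^{-\alpha\cdot\xi},\qquad|\nabla_\xi g|\le C|g|\qquad\text{on }\Omega',
\end{equation}
for some $\alpha\in\mathbb Q^E$ such that $\alpha\cdot\xi/|\xi|$ is bounded away from $0$ on $\Omega'$.
\end{lem}

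\begin{proof}
By Lemma \ref{lem:alg}, $\dim W\le|E|$. The subset where the rank drops, or where some $f_v$ or $q_e$ vanishes, has smaller dimension, so its image lies in a hypersurface. A morphism between complex varieties of equal dimension is a finite unramified covering, possibly empty, over the complement of a hypersurface. Hence there is a polynomial $\Delta\ne0$ such that $\Phi$ is such a covering over $\{\Delta\ne0\}$, with fibres avoiding that subset. Since $\dim W\le|E|$, each $g\in\mathcal F$ also satisfies a nonzero polynomial equation $P_g(\Phi,g)=0$ on $W$.

Let $\mathcal C$ be the finite set of vectors $(\beta-\beta')/j$, where $t^\beta,t^{\beta'}$ occur in $\Delta$ or in the $P_g$, and $1\le|j|\le\max(1,\max_g\deg P_g)$. Let $\mathcal A_\pi$ consist of the nonzero differences of elements of $\mathcal C$, cleared of denominators. For $\eta$ small, $|\alpha\cdot\operatorname{Re}\xi|\ge c|\operatorname{Re}\xi|$ on $\Omega$ for all $\alpha\in\mathcal A_\pi$. So, for $L_0$ large, $\Delta$ and each nonzero coefficient of $P_g$ is dominated on $\Omega$ by a single monomial. In particular $\Delta\ne0$ there, and the covering splits into branches over the convex set $\Omega$.

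Suppose that $g\not\equiv0$ on a branch. Dividing by a power of $g$, we get $\sum_{j\ge0}p_j(t)g^j=0$ with $p_0\ne0$, so $g$ has no zeros. At each point the two largest terms of this sum are comparable. Hence $|g|\asymp|e^{-\alpha\cdot\xi}|$ for some $\alpha\in\mathcal C$. For $L_0$ large, distinct $\alpha$ give disjoint closed subsets of $\Omega$, so one $\alpha$ works on all of $\Omega$. Cauchy's estimate for the bounded function $ge^{\alpha\cdot\xi}$ gives \eqref{mono}.

It remains to show that $\alpha\ne0$. Give $y,z$ degree 1 and $f,q$ degree 2. Then $W$ is invariant under the corresponding scaling, and each $\Phi_e$ is homogeneous, say of degree $d_e$. Since the branches are disjoint, continuity gives $g(\xi+\sigma d)=e^{-\sigma\deg g}g(\xi)$ along real segments in $\Omega$. Such segments can be arbitrarily long, so $\alpha\cdot d=\deg g\ne0$.
\end{proof}

\subsection{Solutions with an arbitrary pattern}

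\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal A$ be the union of the $\mathcal A_\pi$ with $|\pi|\le K$.

\medskip\noindent\emph{Step 1: $N(\pi)$ is well defined.} Over $\Omega'$, conjugation permutes the disjoint branches, so each branch is real everywhere or nowhere. On a real branch $z_v$, $q_e$ and $b_h$ never vanish, so their signs are constant. By \eqref{mono}, each $g\in\mathcal F$ tends to $0$ or to $\infty$ as $|\xi|\to\infty$. Thus, for $L_1$ large, a branch is admissible on all of $\Omega'$ or nowhere on it. So $N(\pi)$ is the number of admissible branches, and on these $\omega\to0$.

\medskip\noindent\emph{Step 2: each admissible branch gives a solution.} For $\xi\in\Omega'$, define Cauchy data at the vertices from $\omega(\xi)$ by \eqref{data}. We take $u(v)$ near $U(0)$ if $v\in T$, and near $0$ otherwise. Kirchhoff's conditions hold, and the two ends of an edge have the same $q_e$.

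If $k_e\ge1$, the orbits issuing from the two ends reach maxima of the same height, by \eqref{sign} and Lemmas \ref{lem:time} and \ref{lem:harnack}. We join them by inserting $k_e-1$ periods. If $k_e=0$, then \eqref{E} says that the flow \eqref{flow} connects the two ends in time $S_e=\xi_e$. We obtain a positive solution with pattern $\pi$ on the graph whose lengths $\Lambda_e(\xi)$ are given by \eqref{length}.

At an end at $v\in T$, the distance $\vartheta_h$ is a smooth function of $(f_v,y_h)$ vanishing at the origin. Hence Lemma \ref{lem:time}, \eqref{period} and \eqref{mono} yield
\[
\Lambda(\xi)=\xi+R(\xi),\qquad |R|+|\nabla R|\to0\quad\text{as }|\xi|\to\infty\text{ in }\Omega'.
\]
By the contraction principle, for large $L$ the equation $\Lambda(\xi)=L\ell$ has exactly one solution in the ball $|\xi-L\ell|\le\eta L/2$. It is smooth in $L$, and
\begin{equation}\label{xi}
\xi(L)=L\ell+o(1).
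\end{equation}
This gives a curve of non--rotating solutions on $\G$. Distinct branches give distinct solutions, because the data determine $\xi$ and the branches are disjoint.

Each solution consists of a fixed number of peaks and of small arcs. So its action is bounded, and Lemma \ref{lem:cpt} gives the limit $|\pi|m_\infty$ and \eqref{profile}. In the original variables, the distance from a low end to the first peak is $\Theta(a_h,b_h)/L$, and the distance between consecutive peaks is $\tau(q_e)/L$. By \eqref{mono}, each has the form $\alpha\cdot\ell+O(1/L)$ with $\alpha\in\mathbb Q^E$ and $\alpha\cdot\ell>0$. This proves claim 3.

\medskip\noindent\emph{Step 3: there are no other solutions.} Otherwise there are $L_j\to\infty$ and non--rotating solutions $u_j$, with action at most $(K+\frac12)m_\infty$, that are not among those of Step 2. Lemma \ref{lem:cpt} gives a pattern with $|\pi|\le K$. It also shows that the data of $u_j$ lie in $W$, over a point $\xi_j=L_j\ell+O(1)$. Along a subsequence they lie on a single branch. This branch is real, satisfies \eqref{sign} and is bounded along $\xi_j$, so it is admissible.

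In particular $f_v\to0$, and hence $u_j(v)\to U(0)$ for $v\in T$. Now \eqref{length} reads $L_j\ell=\Lambda(\xi_j)$. So $\xi_j=\xi(L_j)$, and $u_j$ is the solution of Step 2, a contradiction.

\medskip\noindent\emph{Step 4: nondegeneracy.} Let $\psi$ solve the linearized problem at the solution with data $\omega(\xi)$. Differentiating \eqref{data} in the direction $\psi$ gives a vector $\dot\omega$ that satisfies the linearization of \eqref{V} and of $z_v^2=f_v$. The Jacobian has maximal rank, so such vectors form a space of dimension $|E|$. It is spanned by the independent vectors $\partial\omega/\partial\xi_e$. Thus $\dot\omega=\nabla\omega\,\dot\xi$ for some $\dot\xi\in\R^E$.

Let $u_\sigma$ be the solution with data $\omega(\xi+\sigma\dot\xi)$, on the graph with lengths $\Lambda(\xi+\sigma\dot\xi)$. Since $F'(u(v))\ne0$, the $\sigma$--derivatives at $0$ of its Cauchy data are the Cauchy data of $\psi$, at every end. Parametrize $e$ from one end; then $\partial_\sigma u_\sigma=\psi$ on $e$. Differentiating $u_\sigma'(\Lambda_e)$ at the other end $w$ gives $\dot\Lambda_e\,u''(w)=0$. As $u''(w)=\frac12F'(u(w))\ne0$, we get $(\mathrm{Id}+\nabla R)\dot\xi=0$. Hence $\dot\xi=0$, $\dot\omega=0$ and $\psi\equiv0$.
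\end{proof}

\subsection{Solutions peaked at vertices}

At a vertex $v\notin T$ of degree $d$, Kirchhoff's condition is equivalent to
\begin{equation}\label{scat}
z_v=\frac1d\sum_{h\prec v}b_h,\qquad a_h=\frac2d\sum_{h'\prec v}b_{h'}-b_h .
\end{equation}
Accordingly, we give a walk the weight $e^{-L\cdot\text{length}}$, multiplied by a factor at each intermediate vertex. The factor is $2/d-1$ if the walk turns back there, and $2/d$ otherwise. No factor vanishes, since $d\ne2$. For large $L$, sums over walks converge and are governed by their shortest terms.

\begin{proof}[Proof of Theorem \ref{thm:vertex}]
\emph{Step 1: the values $q_e$.} At the ends at vertices of $T$, set $a_h=1$ and $b_h=q_e$. Since $n=0$, the edge equations become $b_h=t_ea_{\bar h}$ for all ends. With \eqref{scat} this is a linear system, and it implies $a_hb_h=a_{\bar h}b_{\bar h}$. Its unique solution is given by a Neumann series: $b_h$ is the total weight of the walks that start through $h$ and stop on first arriving at $T$. Each $z_v$ is dominated by the shortest path from $v$ to $T$, so it is positive. The other conditions in \eqref{sign} reduce to $t_e>0$.

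Let $e$ join $v\in T$ to $w$. The shortest walk starting along $e$ continues by the unique shortest path from $w$ to $T$. It can turn back only at $w$, and it does so exactly when $\dist(w,T)=\ell_e$. Hence
\[
q_e\sim c_e\,e^{-L\delta(v,e)},\qquad c_e\ne0,\qquad c_e<0\iff e\text{ is reflecting}.
\]
Suppose that $\delta(v,e)=\delta(v,e')$ with $e'\ne e$. By rational independence, $e'$ lies on the shortest path from $w$ to $T$, so $\ell_{e'}\le\dist(w,T)\le\ell_e$. By symmetry $\ell_e=\ell_{e'}$, which is impossible. Thus the $|q_e|$ at $v$ have pairwise different orders, and the largest is $\varepsilon=|q_{e_v}|$.

\medskip\noindent\emph{Step 2: the local count.} It remains to solve \eqref{V} for $f_v$ and the $y_h$, separately at each $v\in T$. For $d=1$ there is exactly one solution. Let $d\ge3$, and consider real solutions along a sequence $L\to\infty$. Discard the loops at $v$ whose ends carry opposite nonzero values of $y$. Some edge remains, since $\G$ is not a cactus, and each remaining loop carries equal values. Let $e'$ be the remaining edge with the largest $|q|$.

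Suppose that $f_v/|q_{e'}|\to\infty$. On the remaining ends,
\[
y_h=\sigma_h\sqrt{f_v}\,\Big(1-(1+o(1))\frac{q_e}{2f_v}\Big),\qquad\sigma_h=\pm1 .
\]
Kirchhoff's condition gives first $\sum\sigma_h=0$, and then $\sum\sigma_hq_e(1+o(1))=0$. This is impossible, because $e'$ dominates. Since also $f_v\ge q_{e'}$, we get $f_v=O(|q_{e'}|)$. If $e_v$ had been discarded, it would be a loop with $f_v\ge q_{e_v}=\varepsilon\gg|q_{e'}|$. Therefore $e'=e_v$.

So $\phi=f_v/\varepsilon$ is bounded, and the $m\in\{1,2\}$ ends of $e_v$ at $v$ carry the same $y$. On the other $d-m\ge1$ ends write $y_h=\sigma_h\sqrt{f_v-q_e}$, and let $k=\sum\sigma_h$. The system reduces to
\[
\phi-\frac1{m^2}\Big(\sum_h\sigma_h\sqrt{\phi-q_e/\varepsilon}\Big)^2=\operatorname{sgn}q_{e_v},
\]
whose limit is $\phi\,(1-k^2/m^2)=\operatorname{sgn}q_{e_v}$ with $\phi\ge0$. The limit equation has a root exactly when $(m^2-k^2)\,q_{e_v}>0$. The root is then positive and simple, so it persists uniquely and gives an admissible solution.

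Thus $\nu(v)$ is the number of $\sigma\in\{\pm1\}^{d-m}$ with $|k|\le1$ if $e_v$ is a loop, with $|k|\ge2$ if $e_v$ is reflecting, and with $k=0$ otherwise. These are the numbers in the table.
\end{proof}

\subsection{One peaked solutions and least action}

\begin{proof}[Proof of Theorem \ref{thm:low}]
\emph{Step 1: the list.} The empty pattern carries no solution. The other patterns of weight at most 2 consist of one or two terminal vertices, or of a single $n_e=1$. Theorem \ref{thm:vertex} covers the former. In the latter case let $h\prec v$ and $\bar h\prec w$ be the ends of $e$. Given $b_h$ and $b_{\bar h}$, the equations on the other edges and \eqref{scat} are linear, and summing over walks in $\G\setminus e$ gives
\[
a_h=rb_h+\theta b_{\bar h},\qquad a_{\bar h}=\theta b_h+\bar rb_{\bar h}.
\]
The same $\theta$ occurs twice, by reversal of walks. Here $r\to2/\deg v-1$ and $\bar r\to2/\deg w-1$. If $e$ is not a loop, then $\theta\to0$. If it is a loop, then $\bar r=r$ and $\theta\to2/\deg v$.

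The remaining equations are $rb_h^2=\bar rb_{\bar h}^2$ and $b_hb_{\bar h}=t_e$. If $e$ is terminal, then $r\bar r<0$ and there is no real solution. Otherwise $r,\bar r<0$, and there is exactly one positive solution. For it,
\[
b_h\asymp b_{\bar h}\asymp\sqrt{t_e},\qquad q_e=\big(\theta-\sqrt{r\bar r}\big)\,t_e .
\]
It is admissible, because each $z$ is dominated by shortest paths to the ends of $e$.

\medskip\noindent\emph{Step 2: the action.} Write the rescaled action as $\int_\G\big(\frac1{2L}u_x^2+\frac L2F(u)\big)dx$ on the original graph. Since $u$ is a critical point, along each curve of solutions
\begin{equation}\label{dJ}
\frac{dJ}{dL}=2\kappa^2Q,\qquad Q=\sum_{e'\in E}\ell_{e'}q_{e'} .
\end{equation}
By \eqref{mono} and \eqref{xi}, each $q_{e'}$ agrees with its value at $\xi=L\ell$ up to a factor $1+o(1)$. On edges without peaks, $q_{e'}=t_{e'}a_{h'}a_{\bar h'}$, where $h',\bar h'$ are the ends of $e'$.

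If the peak is at the tip of a terminal edge $e$, then $q_e\sim-Ct_e^2$ with $C>0$, and the other $q_{e'}$ are $O(t_{e'}t_e^2)$. So $-Q\asymp e^{-2L\ell_e}$.

If the peak is inside $e$, the other $q_{e'}$ are $O(t_{e'}t_e)$. For a loop at a vertex of degree $d$ we have $q_e/t_e\to4/d-1$, and for any other edge the limit is negative. So $Q\asymp e^{-L\ell_e}$ for a loop with $d=3$, and $-Q\asymp e^{-L\ell_e}$ in all remaining cases except a loop with $d=4$.

In that case we may assume that $\G$ has no terminal edges. Since $\G$ is not a cactus, the other two ends at $v$ belong to distinct edges $e_1,e_2$, say with $\ell_{e_1}<\ell_{e_2}$. Let $r_1<0$ be the factor for turning back at the far end of $e_1$. The shortest nontrivial closed walk at $v$ in $\G\setminus e$ runs along $e_1$ and back. Hence
\[
q_e\sim\tfrac12r_1t_{e_1}^2t_e,\qquad q_{e_1}\sim r_1t_{e_1}^2t_e .
\]
The $a_{h'}$ at vertices other than $v$ are $O(t_{e_1}\sqrt{t_e})$, so all other $q_{e'}$ are $o(t_{e_1}^2t_e)$. Thus $-Q\asymp e^{-L\hat\ell_e}$.

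Integrate \eqref{dJ} from $L$ to $\infty$. A terminal peak has $J-m_\infty\asymp e^{-2L\ell_e}$. A peak in a loop at a vertex of degree 3 has $2m_\infty-J\asymp e^{-L\ell_e}$. In the absence of terminal edges, every other interior peak has $J-2m_\infty\asymp e^{-L\hat\ell_e}$. By rational independence the exponents for different edges are distinct, and the theorem follows.
\end{proof}

\subsection{Degenerate solutions}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
By \eqref{period}, every large number is the period of a positive orbit near the homoclinic one. The range $\{F\ge4\kappa^2q\}$ of this orbit increases with the period.

1. Choose a root cycle. Every other cycle $C$ is attached, at its vertex nearest the root, to a parent cycle. Choose integers $n_C\ge1$ such that $|C|/n_C$ increases from parent to child. Put on $C$ the orbit of period $L|C|/n_C$. The phase on the root is arbitrary. On each child a phase can be chosen to match the parent at their common vertex, since the ranges are nested. The action tends to $2m_\infty\sum n_C$.

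2. Let the edges have length 1. Take any translate of the orbit of period $2L$ on a circle of length $2L$ with two antipodal vertices, and duplicate both arcs.

3. Let $v$ be the vertex of degree 3, and let $\varphi$ be the orbit of period $2L$ with a maximum at $0$. Then $u=\varphi(\dist(\cdot,v))$ is a solution. The function equal to $\varphi'$ on the loop $[0,2L]$ and to $0$ on the terminal edge solves the linearized problem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} Adami R., Serra E., Tilli P., \emph{Multiple positive bound states for the subcritical NLS equation on metric graphs}, Calc. Var. PDE \textbf{58} (2019), art. 5.

\bibitem{ACT} Agostinho F., Correia S., Tavares H., \emph{Classification and stability of positive solutions to the NLS equation on the $\mathcal T$--metric graph}, arXiv:2306.13521.

\bibitem{BK} Berkolaiko G., Kuchment P., \emph{Introduction to quantum graphs}, Math. Surveys Monogr. 186, AMS, 2013.

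\bibitem{BMP} Berkolaiko G., Marzuola J.L., Pelinovsky D.E., \emph{Edge--localized states on quantum graphs in the limit of large mass}, Ann. Inst. H. Poincar\'e C \textbf{38} (2021); arXiv:1910.03449.

\bibitem{CDGJT} Carrillo P., De Coster C., Galant D., Jeanjean L., Troestler C., \emph{Blow--up analysis and a priori bounds for NLS equations on metric graphs}, arXiv:2605.02879.

\bibitem{CJS} Chang X., Jeanjean L., Soave N., \emph{Normalized solutions of $L^2$--supercritical NLS equations on compact metric graphs}, Ann. Inst. H. Poincar\'e C \textbf{41} (2024).

\bibitem{CDPS} Chen H., Dovetta S., Pistoia A., Serra E., \emph{Existence and multiplicity of peaked bound states for nonlinear Schr\"odinger equations on metric graphs}, Nonlinearity \textbf{37} (2024), 075022.

\bibitem{DM} De Coster C., Mart\'inez-Teruel M., \emph{On the number of positive solutions of the nonlinear Schr\"odinger equation on compact star graphs}, arXiv:2611.32408.

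\bibitem{DGMP} Dovetta S., Ghimenti M., Micheletti A.M., Pistoia A., \emph{Peaked and low action solutions of NLS equations on graphs with terminal edges}, SIAM J. Math. Anal. \textbf{52} (2020), 2874--2894.

\bibitem{KNP} Kairzhan A., Noja D., Pelinovsky D.E., \emph{Standing waves on quantum graphs}, J. Phys. A \textbf{55} (2022), 243001.

\bibitem{KP} Kairzhan A., Pelinovsky D.E., \emph{Multi--pulse edge--localized states on quantum graphs}, arXiv:2105.11938.

\bibitem{KS} Kurata K., Shibata M., \emph{Least energy solutions to semi--linear elliptic problems on metric graphs}, J. Math. Anal. Appl. \textbf{491} (2020), 124297.

\bibitem{McD} McDonald J., \emph{Fiber polytopes and fractional power series}, J. Pure Appl. Algebra \textbf{104} (1995), 213--233.

\bibitem{Sh} Shibata M., \emph{Multiplicity of positive solutions to semi--linear elliptic problems on metric graphs}, Commun. Pure Appl. Anal. \textbf{20} (2021).

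\end{thebibliography}
\end{document}
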